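\documentclass[]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\title{Covers of Elliptic Curves and a Residue Proof of the Slope Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
Covers of elliptic curves with one branch point and a prescribed
ramification type sweep out a curve $Y$ in $\overline{\mathcal M}_{g}$.
D. Chen expressed its slope by two counts of pairs of permutations. We
prove his formula, for every genus, degree and ramification type, by
classical function theory. The regular part of the fundamental
bidifferential, summed over the sheets of a cover, has the form $c\wp+h$.
The constant $h$ defines a connection on the Hodge line bundle, and the
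slope formula is the residue theorem for this connection. Neither
Mumford's relation $12\lambda=\kappa+\delta$ nor intersection theory on
surfaces is used.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix $g\geq 2$, and write $\lambda$ and $\delta$ for the Hodge class and the
total boundary class of the moduli space $\overline{\mathcal M}_{g}$ of
stable curves. A complete curve $Y$ mapping to $\overline{\mathcal M}_{g}$
has slope $s(Y)=(Y\ldotp\delta)/(Y\ldotp\lambda)$. Since the work of Harris
and Morrison \cite{HM} on covers of $\mathbb P^{1}$, such slopes have been
a standard source of lower bounds for slopes of effective divisors. Chen
\cite{C} applied this method to covers of elliptic curves, and his main
result is a formula for the slopes that arise. The purpose of this paper is
to give a simpler proof of that formula. \\

Fix a conjugacy class $\sigma=(l_{1})\cdots(l_{m})$ of $S_{d}$, cycles of
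length one included, with $d-m=2g-2$. Let $Y$ be the complete curve of
connected degree $d$ covers of the members of a general pencil of plane
cubics, which have ramification type $\sigma$ over a chosen base point and
are unramified elsewhere. The covers of one smooth cubic correspond to the
pairs $(\alpha,\beta)\in S_{d}\times S_{d}$, taken up to simultaneous
conjugation, such that $\alpha\beta\alpha^{-1}\beta^{-1}\in\sigma$ and
$\langle\alpha,\beta\rangle$ is transitive. Let $N$ be the number of these
classes $[\alpha,\beta]$, and put
$$\mu(\beta)=\sum_{\text{cycles of }\beta}\frac{1}{\text{length}},\qquad
M=\sum_{[\alpha,\beta]}\mu(\beta),\qquad
c=\frac{1}{12}\sum_{k=1}^{m}\Big(l_{k}-\frac{1}{l_{k}}\Big).$$

\begin{theorem}[{Chen \cite[Theorem 1.4]{C}}]
\label{slope}
We have $Y\ldotp\delta=12M$ and $Y\ldotp\lambda=M+cN$. Consequently
$$s(Y)=\frac{12M}{M+\left(d-{\displaystyle\sum_{k=1}^{m}\frac{1}{l_{k}}}\right)
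{\displaystyle\frac{N}{12}}}.$$
\end{theorem}

The number $Y\ldotp\delta$ is a count of nodes, so the difficulty lies in
$Y\ldotp\lambda$. Three earlier approaches are known to us. Chen constructs
the universal cover of the elliptic surface, computes $\kappa$ by
intersection theory, and invokes Mumford's relation
$12\lambda=\kappa+\delta$ from \cite{Mu}. Chen and M\"oller
\cite[Section 4]{CM} use the same relation, in the form of Noether's
formula, for all Teichm\"uller curves. These arguments are brief because
they leave the determination of $\lambda$ to that relation, which comes
from the Grothendieck-Riemann-Roch theorem. Eskin, Kontsevich and Zorich
\cite{EKZ} obtain an equivalent formula for sums of Lyapunov exponents from
an analytic Riemann-Roch theorem and asymptotics of determinants of
Laplacians. Finally, Korotkin and Zograf \cite{KZ} compute the divisor of
the Bergman tau function of \cite{KK}, using its expression in theta
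functions and prime forms. They recover the slope formula for simple
ramification, and leave the boundary term undetermined for other types. \\

We compute $Y\ldotp\lambda$ directly from the definition of $\lambda$. Call
the points of $Y$ lying over nodal cubics the cusps, and let $Y^{0}$ be
their complement.

\begin{theorem}
\label{residue}
The Hodge line bundle has a canonical holomorphic connection over $Y^{0}$.
Let $p$ be a cusp at which $e$ sheets of $Y$ over the pencil meet, and let
$\beta$ be the monodromy of a nearby cover along the vanishing cycle. Then
$\delta$ has multiplicity $e\mu(\beta)$ at $p$, and the connection has a
logarithmic pole at $p$ with residue
$$-\frac{e}{12}\big(\mu(\beta)+c\big).$$
\end{theorem}

The proof rests on the fact that an elliptic function with at most one
simple pole is constant. The terms $l_{k}-1/l_{k}$ and $\mu(\beta)$ have a
common source: they are the Schwarzian derivatives of a root and of an
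exponential. Apart from basic properties of families of nodal curves, we
quote only Riemann's bilinear relation and the existence of the fundamental
bidifferential, both recalled in section 2.2.

\begin{remark}
The closest earlier work is \cite{KK} and \cite{KZ}. Up to normalization,
our connection is the restriction to $Y^{0}$ of the one that defines their
tau function, and a Schwarzian computation at a node appears in
\cite[Section 4]{KZ}. Summing a projective connection over the sheets of a
cover is a familiar device in conformal field theory, cf. \cite{Kn},
\cite{J}. The simplification here is that for our covers this sum is
$c\wp$ plus a constant. This one identity gives the modular invariance of
the connection and the term $c$ in its residues. Hence the tau function,
its theta formula and its homogeneity are never needed.
\end{remark}

In section 2 we deduce Theorem \ref{slope} from Theorem \ref{residue} and
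construct the connection. In section 3 we study a cusp and finish the proof
of Theorem \ref{residue}. Section 4 contains examples.

\section{The Global Geometry of $Y$}
Let $X\cong\mathbb P^{1}$ be the base of the pencil. It has 12 nodal
members, and the $j$-invariant has a simple pole at each of them. Away from
these 12 points, the isomorphism classes of covers form an unramified
$N$-sheeted cover $Y^{0}$. We take $Y$ to be its smooth compactification,
which may be disconnected. It is the normalization of the compactification
by admissible covers used in \cite{C}, and normalizing does not change
degrees. \\

As usual, $\lambda$ and $\delta$ are $\mathbb Q$-line bundles on $Y$:
suitable powers of them descend to the coarse moduli space. Orders and
residues at a point of $Y$ are computed on a disc that covers a
neighborhood of the point and carries a family of curves, and are then
divided by the degree of that covering.

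\subsection{Slope}
\begin{proof}[Proof of Theorem \ref{slope}, assuming Theorem \ref{residue}]
If $\nabla$ is a logarithmic connection on a line bundle over a compact
curve, the degree of the bundle is minus the sum of the residues of
$\nabla$. This is the residue theorem for the form $\nabla\varphi/\varphi$,
where $\varphi$ is a nonzero meromorphic section. It extends to
$\mathbb Q$-line bundles by taking powers.

Near each of the 12 nodal cubics, label the $N$ sheets of $Y$ by the
classes $[\alpha,\beta]$, with $\beta$ the monodromy along the vanishing
cycle. Summing over the cusps above this cubic gives $\sum e=N$ and
$\sum e\mu(\beta)=M$. Hence $Y\ldotp\delta=12M$ and
$Y\ldotp\lambda=12\cdot\frac{1}{12}(M+cN)$.
\end{proof}

\subsection{Traces}
We recall some classical facts, cf. \cite[Chapters I, II]{F}. Let $C$ be a
compact Riemann surface with a symplectic basis $a_{j},b_{j}$ of
$H_{1}(C;\mathbb Z)$. Smooth closed 1-forms satisfy the bilinear relation
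\begin{equation}
\label{bil}
\int_{C}\xi\wedge\eta=\sum_{j}\Big(\int_{a_{j}}\xi\int_{b_{j}}\eta
-\int_{b_{j}}\xi\int_{a_{j}}\eta\Big).
\end{equation}
Let $\omega_{1},\ldots,\omega_{g}$ be the holomorphic forms dual to the
$a_{j}$. The period matrix $\Omega_{jk}=\int_{b_{j}}\omega_{k}$ is
symmetric. There is a unique symmetric bidifferential $B(x,y)$ that has
zero $a$-periods, is holomorphic off the diagonal, and in every local
coordinate $u$ has the form
\begin{equation}
\label{B}
B(x,y)=\Big(\frac{1}{(u(x)-u(y))^{2}}+H_{u}(x,y)\Big)du(x)\,du(y)
\end{equation}
with $H_{u}$ holomorphic. It satisfies
$\int_{b_{j}}B(\cdot,y)=2\pi i\,\omega_{j}(y)$. The $\omega_{j}$ and $B$
depend only on the $a$-cycles and vary holomorphically in smooth
families. \\

Suppose that an open subset of $C$ carries a local coordinate $z$, defined
up to translation. On this subset define functions
$$f_{j}=\omega_{j}/dz,\qquad S(x)=H_{z}(x,x).$$
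If $u=u(z)$ is another coordinate, Taylor expansion gives
$$\lim_{\zeta\to z}\Big(\frac{u'(z)u'(\zeta)}{(u(z)-u(\zeta))^{2}}
-\frac{1}{(z-\zeta)^{2}}\Big)=\frac{1}{6}\{u,z\},\qquad
\{u,z\}=\frac{u'''}{u'}-\frac{3}{2}\Big(\frac{u''}{u'}\Big)^{2}.$$
Thus $S(x)=\frac{1}{6}\{u,z\}+H_{u}(x,x)\,u'^{2}$. We need two instances.
In each, $u$ is a coordinate centered at a point of $C$ where $z$ fails to
be a coordinate, and $u\to 0$:
\begin{align}
\label{root}
u&=z^{1/l}: & S&=\frac{1-l^{-2}}{12z^{2}}+O(|z|^{2/l-2}),\\
\label{exp}
u&=e^{2\pi iz/w}: & S&=\frac{\pi^{2}}{3w^{2}}+O(|u|^{2}).
\end{align}

Now let $\rho:C_{\tau}\to E_{\tau}=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ be
one of our covers, branched over $0$, and let $\tau$ vary with the
monodromy held fixed. Take $z$ to be the coordinate of $\mathbb C$. For a
holomorphic function $F$ on $C_{\tau}\setminus\rho^{-1}(0)$, the trace
$\Tr F(z)=\sum_{\rho(x)=z}F(x)$ is holomorphic on
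$E_{\tau}\setminus\{0\}$. Let $\wp$ be the Weierstrass function of
$E_{\tau}$.

\begin{lemma}
\label{trace}
There is a holomorphic function $h$ of $\tau$ alone such that
$$\Tr S=c\wp+h.$$
Moreover, $\Tr(f_{j}f_{k})=d\Omega_{jk}/d\tau$.
\end{lemma}

\begin{proof}
At a point over $0$ where $l$ sheets meet, we have (\ref{root}) and
$f_{j}=O(|z|^{1/l-1})$. Adding over the sheets, we see that
$\Tr S-c\wp$ and $\Tr(f_{j}f_{k})$ are both $o(|z|^{-2})$ at $0$. So they
are elliptic functions with at most one simple pole, and are constant.

The value of the second constant is a case of Rauch's formula \cite{R},
which we verify. Take a smooth function $\chi$ of
$\im z\in[0,\im\tau]$ that equals $0$ near the lower end and $1$ near the
upper end. For small $\varepsilon\in\mathbb C$, the map
$z\mapsto z+\varepsilon\chi$ is a diffeomorphism
$E_{\tau}\to E_{\tau+\varepsilon}$ that is the identity near $0$. It lifts
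to a diffeomorphism $\phi:C_{\tau}\to C_{\tau+\varepsilon}$. Mark objects
on $C_{\tau+\varepsilon}$ with a superscript $\varepsilon$. By (\ref{bil}),
$$\Omega_{jk}^{\varepsilon}-\Omega_{jk}
=\int_{C_{\tau}}\omega_{j}\wedge\phi^{*}\omega_{k}^{\varepsilon}
=\varepsilon\int_{C_{\tau}}f_{j}\cdot(f_{k}^{\varepsilon}\circ\phi)\,
dz\wedge d\chi.$$
The support of $d\chi$ avoids $\rho^{-1}(0)$, so we may divide by
$\varepsilon$ and pass to the limit. Since
$\int_{E_{\tau}}dz\wedge d\chi=1$, the limit is $\Tr(f_{j}f_{k})$.
\end{proof}

\subsection{The Connection}
Locally on $Y^{0}$, choose an oriented basis of the lattice of the elliptic
curve and a symplectic basis for the cover. These determine $\tau$, $h$ and
a frame $\psi=\omega_{1}\wedge\cdots\wedge\omega_{g}$ of $\lambda$. Define
\begin{equation}
\label{nabla}
\nabla\psi=\frac{h\,d\tau}{2\pi i}\otimes\psi.
\end{equation}

\begin{lemma}
\label{glue}
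The connection $\nabla$ is independent of both choices. Hence it is defined
on all of $Y^{0}$.
\end{lemma}

\begin{proof}
Changing the lattice basis replaces $z$ by $z/J$ and $d\tau$ by
$d\tau/J^{2}$, where $J\in\mathbb Z+\tau\mathbb Z$ is the new first basis
vector. It multiplies $S$ and $\wp$, and therefore $h$, by $J^{2}$. So
$h\,d\tau$ and $\psi$ are unchanged.

Next take another symplectic basis, with
$\tilde a_{j}=\sum_{k}(D_{jk}a_{k}+K_{jk}b_{k})$. The matrix
$\big(\int_{\tilde a_{j}}\omega_{k}\big)$ is $P=D+K\Omega$, so
$\tilde\psi=\psi/\det P$. Moreover,
$$\tilde B(x,y)=B(x,y)-2\pi i\sum_{j,k}(P^{-1}K)_{jk}\,
\omega_{j}(x)\omega_{k}(y),$$
since the right side, as a form in $x$, has the required pole and zero
$\tilde a$-periods. Restrict the difference to the diagonal and take
traces. Lemma \ref{trace} gives
$$\frac{\tilde h-h}{2\pi i}\,d\tau
=-\sum_{j,k}(P^{-1}K)_{jk}\,d\Omega_{kj}=-d\log\det P.$$
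This is exactly how a connection form changes when its frame is divided by
$\det P$.
\end{proof}

\section{The Local Geometry of $Y$}
Fix a cusp $p$, with $e$ and $\beta$ as in Theorem \ref{residue}. Choose
the lattice basis so that the vanishing cycle is the horizontal loop of
length 1. Then $q=e^{2\pi i\tau}$ is a local coordinate on $X$, and it
vanishes to order $e$ at $p$. Put $n=d!$ and $t=e^{2\pi i\tau/n}$.

\subsection{The Degenerate Cover}
Let $\im\tau>2$. The part $U$ of $C_{\tau}$ over the band $|\im z|<1$ does
not depend on $\tau$. The part over the band $0<\im z<\im\tau$ consists of
one cylinder $\{0<\im z<\im\tau\}/w\mathbb Z$ for each cycle of $\beta$,
where $w$ is the length of the cycle. In the coordinates
$u=e^{2\pi iz/w}$ and $v=e^{2\pi i(\tau-z)/w}$, this cylinder is
\begin{equation}
\label{node}
uv=t^{n/w},\qquad |u|<1,\quad |v|<1.
\end{equation}
It is attached to $U$ along $|u|>e^{-2\pi/w}$ and $|v|>e^{-2\pi/w}$ by maps
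independent of $\tau$. The same gluing at $t=0$ extends the covering curves
to a family over a $t$-disc, which covers a neighborhood of $p$ with degree
$n/e$. \\

The central fiber $C_{0}$ is a connected nodal curve. Each component of its
normalization covers $\mathbb P^{1}$ by the function $e^{2\pi iz}$, so it
contains branches of nodes over both $0$ and $\infty$. Thus $C_{0}$ is
semistable. Passing to the stable model does not change the Hodge bundle,
and the order of $\delta$ is the sum of the exponents in (\ref{node}),
cf. \cite[Chapter 3]{HM1}. This sum is $n\mu(\beta)$, so
\begin{equation}
\label{delta}
\operatorname{mult}_{p}\delta=e\mu(\beta).
\end{equation}

Choose a spanning tree of the dual graph of $C_{0}$. As
$a_{1},\ldots,a_{g}$, take a system of $a$-cycles on each component of the
normalization, together with a loop around each node outside the tree.
These loops can be drawn disjointly in $U$. Their union does not disconnect
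the smooth fibers, so they are the $a$-cycles of a symplectic basis. Let
$y=y(t)$ be the section given by a fixed value $u\neq 0$ in one of the
cylinders, for $t$ small. The next lemma is standard, cf.
\cite[Chapter III]{F}, and we include the proof.

\begin{lemma}
\label{extend}
The forms $\omega_{j}$ extend to a frame of the Hodge bundle at $t=0$. The
form $B(\cdot,y)$ extends holomorphically to $t=0$, and on the normalized
component of $C_{0}$ containing $y$ it becomes the form $B(\cdot,y)$ of
that component.
\end{lemma}

\begin{proof}
Write $\omega$ for the relative dualizing sheaf. Let $\eta$ be a section of
$\omega(2y)$ on $C_{0}$ with zero $a$-periods. Its residues at the two
branches of a node are opposite, so it has no residue at $y$. It has none
at the nodes outside the tree, by the choice of the $a_{j}$. Removing the
leaves of the tree one at a time, the residue theorem shows that it has
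none at the other nodes. So $\eta$ is holomorphic on the normalization away
from $y$. If it has no double pole at $y$, it is holomorphic there as well,
and vanishes because its $a$-periods do.

By Riemann-Roch for curves, $h^{0}(\omega)=g$ and $h^{0}(\omega(2y))=g+1$
on every fiber, so these spaces form holomorphic vector bundles over the
disc. Map the first to $\mathbb C^{g}$ by the $a$-periods. Map the second
to $\mathbb C^{g+1}$ by the $a$-periods and the coefficient of
$(z-z(y))^{-2}dz$. We have shown that both maps are injective at $t=0$, so
they are isomorphisms near $t=0$. The forms $\omega_{j}$ and $B(\cdot,y)$
are preimages of constant vectors, so they extend. By the first paragraph,
the limit of $B(\cdot,y)$ has no poles at the nodes. Its pole at $y$ and
its $a$-periods then identify it as claimed.
\end{proof}

\subsection{The Residue}
\begin{proof}[Proof of Theorem \ref{residue}]
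By Lemma \ref{glue} and (\ref{delta}), only the statement about the pole
remains. Fix $z$ with $\im z>0$. Its $d$ preimages are sections $y$ as
above, with $w$ of them in each cylinder of circumference $w$. By Lemma
\ref{extend}, $\Tr S(z)$ is holomorphic at $t=0$. Its value there is
$\Tr S_{0}(z)$, where $S_{0}$ is the function $S$ of the normalization of
$C_{0}$. The function $\wp(z)$ is also holomorphic at $t=0$, with value
$\pi^{2}/\sin^{2}\pi z-\pi^{2}/3$. Therefore $h=\Tr S(z)-c\wp(z)$ is
holomorphic at $t=0$, and
$$h|_{t=0}=\Tr S_{0}(z)
-c\Big(\frac{\pi^{2}}{\sin^{2}\pi z}-\frac{\pi^{2}}{3}\Big).$$

The left side is independent of $z$, so we may let $\im z\to\infty$. By
(\ref{exp}), a cycle of $\beta$ of length $w$ contributes
$w\cdot\pi^{2}/(3w^{2})$ to the limit of $\Tr S_{0}$. Hence
$$h|_{t=0}=\frac{\pi^{2}}{3}\big(\mu(\beta)+c\big).$$
By Lemma \ref{extend}, $\psi$ is a frame of $\lambda$ at $t=0$. In this
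frame the connection form (\ref{nabla}) is
$$\frac{h\,d\tau}{2\pi i}=-\frac{nh}{4\pi^{2}}\,\frac{dt}{t},$$
which has a simple pole with residue $-\frac{n}{12}(\mu(\beta)+c)$.
Dividing by $n/e$ gives the residue at $p$.
\end{proof}

This completes the proof of Theorem \ref{slope} as well.

\begin{remark}
The residue theorem applies separately to each component $Z$ of $Y$. Let
$N_{Z}$ be the degree of $Z$ over $X$, and let $M_{Z}$ be the sum of
$\mu(\beta)$ over its sheets near one nodal cubic. This sum is the same for
all 12 nodal cubics. Indeed, the vanishing cycles of a Lefschetz pencil are
conjugate up to sign under monodromy, and a nonseparating simple loop on a
once punctured torus is determined up to isotopy by its homology class.
Hence $Z\ldotp\delta=12M_{Z}$ and $Z\ldotp\lambda=M_{Z}+cN_{Z}$.
\end{remark}

\section{Examples}

\subsection{$g=1, d=1$}
The construction also makes sense for the identity cover. Here
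$B=\big(\wp(x-y)+\frac{\pi^{2}}{3}\mathsf E_{2}(\tau)\big)dx\,dy$, where
$\mathsf E_{2}=1-24q-\cdots$ is the Eisenstein series of weight two. So
$c=0$ and $h=\frac{\pi^{2}}{3}\mathsf E_{2}$. Lemma \ref{glue} becomes the
transformation law of $\mathsf E_{2}$. Each of the 12 residues is $-1/12$,
and we recover $X\ldotp\lambda=1$.

\subsection{$g=2, d=3, \sigma=(3)$}
The 18 noncommuting pairs in $S_{3}$ form $N=3$ classes. In two of them
$\beta$ is a transposition and $\mu(\beta)=3/2$. In the third, $\beta$ is a
3-cycle and $\mu(\beta)=1/3$. Thus $M=10/3$ and $c=2/9$, which gives
$Y\ldotp\delta=40$ and $Y\ldotp\lambda=4$. Since all the nodes are
nonseparating, this agrees with the relation
$10\lambda=\delta_{0}+2\delta_{1}$ on $\overline{\mathcal M}_{2}$.

\end{document}
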